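\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mc}{\overline{\mathcal{M}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the invariance theorem]{A short proof of the invariance theorem for jump-diffusions on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Filipovi\'c, Tappe and Teichmann which characterizes the finite dimensional submanifolds with boundary that are invariant for a stochastic partial differential equation with Wiener and Poisson noise. The proof rests on It\^o's formula for the functions that locally define the submanifold. It needs only a $C^2$-submanifold and second moments of the jumps, in place of $C^3$ and fourth moments.
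\end{abstract}
\keywords{Stochastic invariance, submanifold with boundary, stochastic partial differential equation, jump-diffusion}
\subjclass[2020]{60H15, 60G17}
\maketitle

\section{Introduction}

This note deals with the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
dr_t = (Ar_t+\alpha(r_t))\,dt+\sum_{j\in\N}\sigma^j(r_t)\,d\beta^j_t+\int_E\gamma(r_{t-},x)\,\tilde\mu(dt,dx)
\end{equation}
in a separable Hilbert space $H$. Here $A$ generates a $C_0$-semigroup, the $\beta^j$ are independent Wiener processes, and $\tilde\mu=\mu-dt\otimes F$ is a compensated Poisson random measure. The invariance problem for a finite dimensional submanifold $\M\subset H$ with boundary asks when the solutions starting in $\M$ remain there for a positive time. It is motivated by interest rate theory, where invariant submanifolds yield finite dimensional realizations of the Heath--Jarrow--Morton equation; see \cite{fillnm}.

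Without jumps and boundary the problem was solved by Filipovi\'c \cite{Fil}; see also \cite{Nak,BT}. The general case was settled by Filipovi\'c, Tappe and Teichmann \cite{FTT}, and we know of no other proof in this generality. They remove the large jumps by means of an auxiliary SPDE, carry the equation and the invariance conditions through two changes of coordinates, and solve the resulting problem on a half space. For general closed sets there are characterizations by normal vectors, in \cite{AJ} for jump-diffusions in $\R^d$ and in \cite{AJT} for diffusions in Hilbert spaces. These do not allow for an unbounded operator $A$, and they obtain martingale solutions from the positive maximum principle.

Let us recall the conditions of \cite{FTT}. We write $\Pi_h^\perp$ for the orthogonal projection on $(T_h\M)^\perp$, and $\eta_h\in T_h\M$ for the inward unit normal to $\partial\M$ at $h\in\partial\M$. With
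\[
b(h):=Ah+\alpha(h)-\frac12\sum_{j\in\N}D\sigma^j(h)\sigma^j(h),\quad h\in\D(A),
\]
the conditions are
\begin{align}
\label{dom} &\M\subset\D(A),\\
\label{vol} &\sigma^j(h)\in T_h\M \text{ for } h\in\M,\quad \sigma^j(h)\in T_h\partial\M\text{ for } h\in\partial\M, && j\in\N,\\
\label{jump} &h+\gamma(h,x)\in\Mc\quad\text{for $F$-almost all $x$,} && h\in\M,\\
\label{int} &\int_E|\la\eta_h,\gamma(h,x)\ra|\,F(dx)<\infty, && h\in\partial\M,\\
\label{tan} &b(h)-\int_E\Pi_h^\perp\gamma(h,x)\,F(dx)\in T_h\M, && h\in\M,\\
\label{inw} &\la\eta_h,b(h)\ra-\int_E\la\eta_h,\gamma(h,x)\ra\,F(dx)\ge0, && h\in\partial\M.
\end{align}
The integral in (\ref{tan}) exists as soon as (\ref{jump}) holds; see Lemma~\ref{lem-Taylor}.

Our proof changes no coordinates in the equation. We describe $\M$ locally by scalar inequalities $f\ge0$, counting each equation as two inequalities. Apart from (\ref{jump}), the conditions above then say one thing about every $f$: at its zeros on $\M$ it has no Wiener part, its compensator term is finite, and its drift between jumps is nonnegative. Two observations complete the proof.
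\begin{itemize}
\item \emph{Necessity.} Dynkin's formula for $f/(1+kf+k^2f^2)$ gives all three properties at once as $k\to\infty$. No change of measure is needed.
\item \emph{Sufficiency.} We evaluate the coefficients at a projection on $\M$, chosen so that moving a point to its projection changes $f$ only by an additive constant. Then one pathwise argument gives $f\ge0$. It is applied first to the boundary inequality and then to the equations.
\end{itemize}
In both directions the large jumps are handled without a second SPDE.

Several ingredients are borrowed. Linear coordinates from $\D(A^*)$ and the use of $A^{**}=A$ are due to Filipovi\'c \cite{Fil,fillnm}. From \cite{FTT} we take the ideas behind Lemmas~\ref{lem-jumps} and \ref{lem-Taylor}, the restart in the proof of Theorem~\ref{thm-2}, and the device, used there on the half space, of projecting the argument of the coefficients and testing with the cube of the negative part. Conditions on defining functions appear for diffusions in \cite{FL,BT}. Extracting the parts of a generator from a maximum principle goes back to Courr\`ege \cite{Cou}. No lemma of these papers is used without proof.

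Section~\ref{sec-main} contains the results and Section~\ref{sec-aux} the preliminaries. In Section~\ref{sec-cond} we rewrite the invariance conditions, in Section~\ref{sec-local} we prove necessity and sufficiency near a point, and in Section~\ref{sec-global} we deduce the theorems.

\section{Statement of the main results}\label{sec-main}

We work on a filtered probability space with the usual conditions. It carries independent standard Wiener processes $(\beta^j)_{j\in\N}$, which represent a trace class Wiener process, and a time-homogeneous Poisson random measure $\mu$ with compensator $dt\otimes F(dx)$. The measure $F$ is $\sigma$-finite on a Blackwell space $E$. Our assumptions are as follows.
\begin{itemize}
\item $A$ generates a $C_0$-semigroup $(S_t)_{t\ge0}$, and $\alpha:H\to H$ is Lipschitz on bounded sets.
\item $\sigma^j\in C^1(H;H)$. On each ball $\{\|h\|\le n\}$, both $\|\sigma^j\|$ and the Lipschitz constant of $\sigma^j$ are at most $\kappa_n^j$, where $\sum_j(\kappa_n^j)^2<\infty$.
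\item $\gamma:H\times E\to H$ is measurable. On each ball $\{\|h\|\le n\}$, both $\|\gamma(\cdot,x)\|$ and the Lipschitz constant of $\gamma(\cdot,x)$ are at most $\rho_n(x)$, where $\rho_n\in L^2(F)$.
\item $\M$ is an $m$-dimensional $C^2$-submanifold with boundary. That is, each of its points has a neighborhood in $\M$ which is the homeomorphic image of an open subset of $\R_+\times\R^{m-1}$ under a $C^2$-map with injective derivative. At the boundary, $C^2$ means that the map has a $C^2$-extension.
\end{itemize}

Let $r$ be a c\`adl\`ag adapted process, with $r_{0-}:=r_0$, and let $\tau>0$ be a stopping time. Then $r$ is a \emph{local strong solution} with lifetime $\tau$ if $r_t\in\D(A)$ for almost all $t<\tau$ and the integrated form of (\ref{SPDE}) holds on $[0,\tau]$. It is a \emph{local weak solution} if this equation holds after pairing with each $\xi\in\D(A^*)$, the term $\la\xi,Ar_t\ra$ being replaced by $\la A^*\xi,r_t\ra$. It is a \emph{local mild solution} if the variation of constants formula holds on $[0,\tau]$.

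\begin{definition}
$\M$ is \emph{prelocally invariant} if from each $h\in\M$ there starts a local mild solution $r$, with lifetime $\tau>0$, such that almost surely $r_{t-}\in\M$ and $r_t\in\Mc$ for all finite $t\le\tau$. It is \emph{locally invariant} if instead $r_t\in\M$ for all these $t$.
\end{definition}

The main theorem is \cite[Theorem~2.4]{FTT}. There it is assumed in addition that $\M$ is of class $C^3$ and that $\rho_n\in L^4(F)$.

\begin{theorem}\label{thm-1}
The two statements below are equivalent:
\begin{enumerate}
\item $\M$ is prelocally invariant.
\item Conditions (\ref{dom})--(\ref{inw}) hold.
\end{enumerate}
If they hold, then $A$ and the vector in (\ref{tan}) are continuous on $\M$, and from each point of $\M$ there starts a local strong solution. If moreover (\ref{jump}) holds with $\M$ in place of $\Mc$, then $\M$ is locally invariant.
\end{theorem}

We also recover its two companions, \cite[Theorems~2.8 and 2.11]{FTT}.

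\begin{theorem}\label{thm-2}
Suppose that $\|S_t\|\le e^{\omega t}$ for some $\omega\in\R$, and that $\alpha$, $\sigma:H\to\ell^2(H)$ and $\gamma:H\to L^2(F;H)$ are globally Lipschitz. If $\M$ is closed and (\ref{dom})--(\ref{inw}) hold, then from each point of $\M$ there starts a unique global strong solution, and almost surely it never leaves $\M$.
\end{theorem}

\begin{theorem}\label{thm-3}
Suppose that $\gamma(h,\cdot)\in L^1(F;H)$ for all $h\in\M$. Then in Theorems~\ref{thm-1} and \ref{thm-2} we may replace (\ref{int})--(\ref{inw}) by the condition that
\begin{equation}\label{fv}
b(h)-\int_E\gamma(h,x)\,F(dx)
\end{equation}
lies in $T_h\M$ for $h\in\M$ and points inward, in the wide sense, for $h\in\partial\M$. If $\M$ is prelocally invariant and $\|\gamma(h,\cdot)\|$ has an $F$-integrable bound on each bounded subset of $\M$, then (\ref{fv}) is continuous on $\M$.
\end{theorem}

\section{Notation and auxiliary results}\label{sec-aux}

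We write $B_\epsilon(h)$ for the open ball, $s^\pm=\max(\pm s,0)$, and $\nabla f$ for the gradient of $f$. Recall that $\D(A^*)$ is dense in $H$ and that $A^{**}=A$ \cite[Theorem~13.12]{Rudin}. Besides It\^o's formula in finite dimension \cite[Theorem~I.4.57]{JS}, we use three standard facts.
\begin{enumerate}
\item[(F1)] Local mild and local weak solutions are the same, and local strong solutions are of both kinds. This is the usual consequence of the stochastic Fubini theorem and the product rule; see, e.g., \cite[Chapter~9]{PZ} and \cite{FTT10}. We only use the weak form.
\item[(F2)] Under the semigroup and Lipschitz assumptions of Theorem~\ref{thm-2}, equation (\ref{SPDE}) has a unique global c\`adl\`ag mild solution for each bounded $\mathcal F_0$-measurable initial value \cite[Corollary~10.9]{FTT10}. By Gronwall's lemma, two local solutions agree up to the smaller lifetime on the event where their initial values agree. For Theorem~\ref{thm-1} we only need existence, with $H=\R^m$ and $A=0$.
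\item[(F3)] An integral $\iint\delta\,d\tilde\mu$ jumps only at the atoms $(s,x)$ of $\mu$, by $\delta(s,x)$. If $\iint|\delta|\,dF\,ds$ is finite, then it equals $\iint\delta\,d\mu-\iint\delta\,dF\,ds$. For predictable $\delta\ge0$, the last two integrals have the same expectation. See \cite[Section~II.1]{JS}.
\end{enumerate}
In particular, up to its lifetime a solution jumps only at the atoms $(s,x)$, by $\gamma(r_{s-},x)$.

\begin{lemma}\label{lem-jumps}
\begin{enumerate}
\item If $\M$ is prelocally invariant, then (\ref{jump}) holds.
\item Suppose that (\ref{jump}) holds with a Borel set $C$ in place of $\Mc$. Let $p$ be c\`adl\`ag and adapted, with $p_{s-}\in\M$ up to a stopping time $\tau$. Then almost surely $p_{s-}+\gamma(p_{s-},x)\in C$ for all atoms $(s,x)$ with $s\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3), the expected number of atoms violating the conclusion of (2) is
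\[
\E\int_0^\tau F\{x:p_{s-}+\gamma(p_{s-},x)\notin C\}\,ds.
\]
This proves (2). For (1), take $C=\Mc$ and let $p$ be a solution from $h\in\M$ which stays in $\Mc$ on $[0,\tau]$. Then no atom violates the conclusion, and the integral vanishes. Along a typical path we find $s_k\downarrow0$ such that $h_k:=p_{s_k-}$ satisfies $h_k+\gamma(h_k,x)\in\Mc$ for almost all $x$. Since $h_k\to h$ and $\gamma(\cdot,x)$ is continuous, (\ref{jump}) follows.
\end{proof}

A \emph{test function} is a function $f(h)=g(\la\xi_1,h\ra,\dots,\la\xi_k,h\ra)$, where $\xi_i\in\D(A^*)$ and $g\in C^2(\R^k)$ has bounded first and second derivatives. For such $f$ we set
\begin{align*}
\G f(h)&:=\la A^*\nabla f(h),h\ra+Df(h)\alpha(h)+\frac12\sum_{j}D^2f(h)(\sigma^j(h),\sigma^j(h)),\\
\Lg f(h)&:=\G f(h)+\int_E\big(f(h+\gamma(h,x))-f(h)-Df(h)\gamma(h,x)\big)F(dx),\\
\Lambda f(h)&:=\G f(h)-\int_E Df(h)\gamma(h,x)\,F(dx),
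\end{align*}
the last one whenever the integral exists. Thus $\Lg$ is the generator, and $\Lambda f$ is the drift of $f(r)$ between jumps. By Taylor's theorem and dominated convergence, $\G f$ and $\Lg f$ are continuous and bounded on bounded sets.

The next lemma represents $\M$ locally as a graph over an epigraph.

\begin{lemma}\label{lem-chart}
Let $h_0\in\M$. There are $\zeta_1,\dots,\zeta_m\in\D(A^*)$, a ball $U=B_{2\epsilon}(h_0)$, and $C^2$-maps $\phi:\R^m\to H$ and $\theta:\R^{m-1}\to\R$, bounded together with their first two derivatives, such that the maps
\begin{align*}
\ell h&:=(\la\zeta_1,h\ra,\dots,\la\zeta_m,h\ra), & u(y)&:=y_1-\theta(y_2,\dots,y_m),\\
q(h)&:=h-\phi(\ell h), & w(h)&:=u(\ell h)
\end{align*}
have the following properties:
\begin{enumerate}
\item $\ell(U)$ is open, and $\ell\phi(y)=y$ for $y\in\ell(U)$.
\item $\Mc\cap U=\M\cap U=\{h\in U:q(h)=0,\ w(h)\ge0\}$, and $\partial\M\cap U$ is the part of this set where $w=0$.
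\item For $h\in\M\cap U$, the operator $Q_h:=Dq(h)=I-D\phi(\ell h)\ell$ is a projection with kernel $T_h\M$.
\item For $h\in\partial\M\cap U$ we have $\nabla w(h)=c\eta_h+\nu$ with $c>0$ and $\nu\perp T_h\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a parametrization with $\chi(v_0)=h_0$, extended to a neighborhood of $v_0$ in $\R^m$. The adjoint $D\chi(v_0)^*$ is onto, so it maps the dense subspace $\D(A^*)$ onto $\R^m$. Hence we can choose the $\zeta_i$ with $\ell D\chi(v_0)=I$. Then $\ell$ is onto, hence open, and $\ell\circ\chi$ has a local $C^2$-inverse $\psi$ near $y_0:=\ell h_0$, with $D\psi(y_0)=I$. Put $\phi:=\chi\circ\psi$.

Since $\chi$ is a homeomorphism onto an open subset of $\M$, a point $h$ near $h_0$ lies in $\M$ if and only if $h=\phi(\ell h)$ and $\psi_1(\ell h)\ge0$. Equality characterizes $\partial\M$. If $\psi_1(y_0)=0$, the implicit function theorem gives $\theta$ such that $u$ and $\psi_1$ have the same sign near $y_0$. If $\psi_1(y_0)>0$, a constant $\theta$ does the same. Now multiply $\phi$ and $\theta$ by cut-off functions and take $\epsilon$ small. This gives (1) and (2); note that the set described in (2) is closed in $U$.

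For (3), note that $D\phi(\ell h)$ has range $T_h\M$ and left inverse $\ell$. For (4), the functional $Dw(h)$ vanishes on $T_h\partial\M$ and is nonnegative at $\eta_h$, by (2). It does not vanish on $T_h\M$, because $Dw(h)D\phi(\ell h)e_1=\partial_1u=1$, where $e_1$ is the first unit vector.
\end{proof}

\section{Local analysis of the invariance conditions}\label{sec-cond}

In this section and the next we fix $h_0\in\M$ and the objects of Lemma~\ref{lem-chart}. We choose $n$ with $U\cup\phi(\R^m)\subset B_n(0)$ and put
\[
O:=\M\cap B_\epsilon(h_0),\quad \rho:=\rho_n,\quad \lambda:=F(\rho\ge\epsilon)<\infty,\quad a(h):=(\la A^*\zeta_i,h\ra)_{i=1,\dots,m}.
\]
Thus $a(h)=\ell Ah$ for $h\in\D(A)$. The family of \emph{constraints}
\[
\C:=\{w\}\cup\{q_\xi:\xi\in\D(A^*)\},\quad\text{where } q_\xi:=\la\xi,q\ra,
\]
consists of test functions which are nonnegative on $\Mc\cap U$. The proof passes through the following condition:
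\begin{equation}\label{star}
\begin{gathered}
\text{for all $f\in\C$ and all $h\in O$ with $f(h)=0$ we have}\\
Df(h)\sigma^j(h)=0\ \ (j\in\N),\qquad Df(h)\gamma(h,\cdot)\in L^1(F),\qquad\Lambda f(h)\ge0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-Taylor}
Assume (\ref{jump}). There is a constant $K$ such that, for each $h\in O$ and almost all $x$,
\[
\|Q_h\gamma(h,x)\|\le K\rho(x)^2,\qquad\text{and}\qquad Dw(h)\gamma(h,x)\ge-K\rho(x)^2\ \text{ if } w(h)=0.
\]
In particular, $\Pi_h^\perp\gamma(h,\cdot)=\Pi_h^\perp Q_h\gamma(h,\cdot)$ is $F$-integrable.
\end{lemma}

\begin{proof}
Where $\rho\ge\epsilon$, use $\|\gamma\|\le\rho\le\rho^2/\epsilon$ and the boundedness of $Dq$ and $Dw$. Almost everywhere else we have $h+\gamma(h,x)\in\Mc\cap U$, so $q=0$ and $w\ge0$ at this point. Now apply Taylor's theorem at $h$.
\end{proof}

\begin{proposition}\label{prop-cond}
Assume (\ref{jump}). Then (\ref{star}) holds if and only if (\ref{dom}), (\ref{vol}) and (\ref{int})--(\ref{inw}) hold at all points of $O$. In this case $A$ is bounded and continuous on $O$, and the vector in (\ref{tan}) is continuous on $O$.
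\end{proposition}

\begin{proof}
We have $Dq_\xi(h)=\la\xi,Q_h\,\cdot\,\ra$. For $f=q_\xi$, the integrability in (\ref{star}) is automatic by Lemma~\ref{lem-Taylor}. Since $q_{-\xi}=-q_\xi$, the inequalities $\Lambda q_\xi\ge0$ amount to $\Lambda q_\xi=0$.

\emph{Volatility.} By Lemma~\ref{lem-chart}(3) and (4), the first part of (\ref{star}) is equivalent to (\ref{vol}) on $O$. So we may assume both.

\emph{Domain.} The chain rule gives $\Lambda q_\xi(h)=\la A^*\xi,h\ra-\la\xi,z(h)\ra$, where
\[
z(h):=D\phi(\ell h)a(h)-Q_h\alpha(h)+\frac12\sum_jD^2\phi(\ell h)(\ell\sigma^j(h),\ell\sigma^j(h))+\int_EQ_h\gamma(h,x)\,F(dx).
\]
Since $A^{**}=A$, condition (\ref{star}) implies $O\subset\D(A)$ and $A=z$ on $O$. So we may also assume $O\subset\D(A)$.

\emph{Drift.} The $C^1$-function $h\mapsto Df(h)\sigma^j(h)$ vanishes on $O$ if $f=q_\xi$, and on $O\cap\partial\M$ if $f=w$. In both cases $\sigma^j$ is tangent to this set. Differentiating in the direction $\sigma^j$ gives $D^2f(\sigma^j,\sigma^j)=-Df(D\sigma^j\sigma^j)$ there, and hence
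\[
\G f(h)=Df(h)b(h)\quad\text{for $f\in\C$ and $h\in O$ with $f(h)=0$.}
\]
Let $d(h)$ be the vector in (\ref{tan}). As $Q_h\Pi_h^\perp=Q_h$, we get $\Lambda q_\xi(h)=\la\xi,Q_hd(h)\ra$. This vanishes for all $\xi$ if and only if (\ref{tan}) holds at $h$. Assume it does, let $h\in\partial\M$, and write $\nabla w(h)=c\eta_h+\nu$ as in Lemma~\ref{lem-chart}(4). The function $\la\nu,\gamma(h,\cdot)\ra=\la\nu,\Pi_h^\perp\gamma(h,\cdot)\ra$ is integrable. Therefore $Dw(h)\gamma(h,\cdot)$ is integrable if and only if (\ref{int}) holds at $h$, and then
\[
\Lambda w(h)=c\Big(\la\eta_h,b(h)\ra-\int_E\la\eta_h,\gamma(h,x)\ra\,F(dx)\Big)+\la\nu,d(h)\ra.
\]
The last term is zero, so $\Lambda w(h)\ge0$ is (\ref{inw}). This proves the equivalence.

\emph{Continuity.} By Lemma~\ref{lem-Taylor} and dominated convergence, $\int_EQ_h\gamma(h,x)F(dx)$ and $z=A$ are bounded and continuous on $O$. The series in $b$ is dominated by $\sum_j(\kappa_n^j)^2$, so $b$ is continuous. Finally, $d(h)=b(h)-\Pi_h^\perp\int_EQ_h\gamma(h,x)F(dx)$, and $\Pi_h^\perp$ is continuous in $h$ because $T_h\M$ is the range of the injective map $D\phi(\ell h)$.
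\end{proof}

\section{Local analysis of the invariance problem}\label{sec-local}

We now show that, given (\ref{jump}), condition (\ref{star}) is necessary and sufficient for invariance near $h_0$.

\begin{proposition}\label{prop-nec}
If $\M$ is prelocally invariant, then (\ref{star}) holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-jumps} we have (\ref{jump}). Let $f\in\C$ and $h\in O$ with $f(h)=0$. The test functions
\[
f_k:=\frac{f}{1+kf+k^2f^2},\quad k\in\N,
\]
satisfy $|f_k|\le1/k$ on $H$ and $0\le f_k\le f$ on $\Mc\cap U$.

Take a solution $r$ from $h$ which stays in $\Mc$, and shorten its lifetime $\tau>0$ so that it does not exceed the exit time from $B_\epsilon(h_0)$. Then $r_{t\wedge\tau}\notin U$ requires an atom of $\mu$ in $[0,t]\times\{\rho\ge\epsilon\}$, which has probability at most $\lambda t$. Apply It\^o's formula to the weak equation. The stochastic integrals are martingales, as $r_-$ is bounded up to $\tau$. Hence
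\[
\E\int_0^{t\wedge\tau}\Lg f_k(r_s)\,ds=\E f_k(r_{t\wedge\tau})\ge-\lambda t/k.
\]
Dividing by $t$ and letting $t\downarrow0$, we obtain
\begin{equation}\label{key}
-\frac\lambda k\le\Lg f_k(h)=\G f(h)-k\sum_j\big(Df(h)\sigma^j(h)\big)^2+\int_EI_k(x)\,F(dx),
\end{equation}
where $I_k(x):=f_k(h+\gamma(h,x))-Df(h)\gamma(h,x)$.

We have $I_k\le K'\rho^2$ almost everywhere, with $K'$ independent of $k$. On $\{\rho<\epsilon\}$ this follows from (\ref{jump}), $f_k\le f$ and Taylor's theorem, and on $\{\rho\ge\epsilon\}$ from $|f_k|\le1$. Letting $k\to\infty$ in (\ref{key}), we first see that the sum vanishes. Moreover $I_k\to-Df(h)\gamma(h,\cdot)$ pointwise. So $Df(h)\gamma(h,\cdot)\ge-K'\rho^2$, and Fatou's lemma gives
\[
\int_EDf(h)\gamma(h,x)\,F(dx)\le\G f(h).
\]
These two inequalities yield the remaining parts of (\ref{star}).
\end{proof}

\begin{proposition}\label{prop-suff}
Assume (\ref{jump}) and (\ref{star}). Then $h_0$ has an open neighborhood $O'$ in $\M$ with the following property. From each $\mathcal F_0$-measurable $h$ with values in $O'$ there starts a local strong solution $r$, with lifetime $0<\tau\le1$, such that almost surely $r_t\in\M$ for $t<\tau$ and $r_{t-}\in\M$ for $t\le\tau$.
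\end{proposition}

\begin{proof}
\emph{Step 1: Construction.} Let $Py:=y+u(y)^-e_1$ be the vertical projection on the epigraph $\{u\ge0\}$. Since $u(y+se_1)=u(y)+s$, we have
\begin{equation}\label{shift}
u(Py+\cdot\,)=u(y+\cdot\,)+u(y)^-,\quad\text{and in particular}\quad u(Py)=u(y)^+.
\end{equation}
The map $\pi:=\phi\circ P:\R^m\to H$ is bounded and Lipschitz, and $\pi(\ell h_0)=h_0$. Choose an open ball $N$ around $\ell h_0$ with $P(\overline N)\subset\ell(U)$ and $\pi(\overline N)\subset B_\epsilon(h_0)$. By Lemma~\ref{lem-chart}(1) and (2),
\[
\ell\pi(y)=Py\quad\text{and}\quad\pi(y)\in O\quad\text{for }y\in\overline N.
\]
Put $O':=O\cap\ell^{-1}(N)$. Given $h$, let $Y$ be the solution, with $Y_0=\ell h$, of
\[
dY_t=(a(p_t)+\ell\alpha(p_t))\,dt+\sum_j\ell\sigma^j(p_t)\,d\beta_t^j+\int_E\ell\gamma(p_{t-},x)\,\tilde\mu(dt,dx),\quad p_t:=\pi(Y_t).
\]
This equation in $\R^m$ has globally Lipschitz coefficients, so (F2) applies. Let $\tau>0$ be the minimum of $1$, the exit time of $Y$ from $N$, and the first time of an atom of $\mu$ with mark in $\{\rho\ge\epsilon\}$. Then $p_s\in O$ for $s<\tau$, and $p_{s-}\in O$ for $s\le\tau$. Since $A$ is bounded and continuous on $O$ by Proposition~\ref{prop-cond}, we can define
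\begin{equation}\label{def-r}
\begin{aligned}
r_t:=h&+\int_0^{t\wedge\tau}(Ap_s+\alpha(p_s))\,ds+\sum_j\int_0^{t\wedge\tau}\sigma^j(p_s)\,d\beta_s^j\\
&+\int_0^{t\wedge\tau}\!\!\int_E\gamma(p_{s-},x)\,\tilde\mu(ds,dx).
\end{aligned}
\end{equation}
Clearly $\ell r=Y$ on $[0,\tau]$. It remains to show that $r=p$ on $[0,\tau)$, for then (\ref{def-r}) is the strong form of (\ref{SPDE}).

\emph{Step 2: A comparison argument.} Let $f\in\C$ and $X:=f(r)$. Suppose that almost surely, for all $s<\tau$,
\begin{equation}\label{hyp}
f(r_s+\cdot\,)-f(p_s+\cdot\,)\ \text{is constant on $H$,}\quad\text{and}\quad f(p_s)\le X_s^+.
\end{equation}
We claim that $X\ge0$ on $[0,\tau)$. Note that (\ref{hyp}) passes to left limits, and that it makes the derivatives of $f$ at $r_s$ and at $p_s$ equal.

At a jump time $s<\tau$ we have $\|\Delta r_s\|<\epsilon$, so $p_{s-}+\Delta r_s\in\Mc\cap U$ by Lemma~\ref{lem-jumps}(2). Therefore
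\[
X_s-X_{s-}=f(p_{s-}+\Delta r_s)-f(p_{s-})\ge-X_{s-}^+,
\]
that is, $X_s^-\le X_{s-}^-$. So with the $C^2$-function $G(v):=(v^-)^3$, all jumps of $G(X)$ before $\tau$ are nonpositive.

Now apply It\^o's formula to $G(f(r))$, a $C^2$-function of finitely many coordinates of $r$. The factors $G'(X_s)$ and $G''(X_s)$ vanish unless $X_s<0$. In that case $f(p_s)=0$ by (\ref{hyp}), so (\ref{star}) applies at $p_s$. Hence the Wiener integrals and the term with $G''$ vanish. Also, in that case, $\Lambda f(p_s)\ge0$ and Lemma~\ref{lem-Taylor} give
\[
\int_E|Df(p_s)\gamma(p_s,x)|\,F(dx)\le\G f(p_s)+2\int_E\big(Df(p_s)\gamma(p_s,x)\big)^-F(dx)\le\text{const}.
\]
By (F3), the integral of $G'(X_-)Df(p_-)\gamma(p_-,x)$ against $\tilde\mu$ is thus a sum over jumps minus its compensator. The sum cancels the linear part of the jump term in It\^o's formula, and the compensator turns $\G f$ into $\Lambda f$. As $X_0=f(h)\ge0$, we are left with
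\[
G(X_t)=\int_0^t\mathbf 1_{\{X_s<0\}}G'(X_s)\,\Lambda f(p_s)\,ds+\sum_{s\le t}\Delta G(X)_s\le0,\quad t<\tau,
\]
where we used $G'\le0$. This proves the claim.

\emph{Step 3: Two applications.} For $s<\tau$ we have $\ell p_s=P\ell r_s$. By (\ref{shift}), the constraint $w$ satisfies (\ref{hyp}). Hence $u(\ell r_s)\ge0$, which means $\ell p_s=\ell r_s$. But then
\[
q_\xi(r_s+\cdot\,)-q_\xi(p_s+\cdot\,)=\la\xi,r_s-p_s\ra\quad\text{and}\quad q_\xi(p_s)=0,
\]
so each $q_\xi$ satisfies (\ref{hyp}) as well. Hence $\la\xi,r_s-p_s\ra=q_\xi(r_s)\ge0$ for $s<\tau$. Letting $\xi$ run through a countable subset of $\D(A^*)$ which is dense in $H$, we obtain $r=p$ on $[0,\tau)$.
\end{proof}

\begin{remark}
The coefficients of the equation for $Y$ involve no derivatives of $\phi$ or $\theta$, and the jumps enter them linearly. This is why neither a third derivative nor a fourth moment is needed.
\end{remark}

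\section{Global analysis and proofs of the main results}\label{sec-global}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
(1) $\Rightarrow$ (2): Lemma~\ref{lem-jumps}(1) gives (\ref{jump}). Propositions~\ref{prop-nec} and \ref{prop-cond}, applied at each $h_0\in\M$, give the other conditions and the continuity statements.

(2) $\Rightarrow$ (1): Let $h_0\in\M$. By Proposition~\ref{prop-cond} we have (\ref{star}). Proposition~\ref{prop-suff} provides a local strong, hence mild, solution from $h_0$ with $r_t\in\M$ for $t<\tau$ and $r_{t-}\in\M$ for $t\le\tau$. Lemma~\ref{lem-jumps}(2) with $C=\Mc$ gives $r_\tau\in\Mc$. If (\ref{jump}) holds with $\M$, then we may take $C=\M$, which is a Borel set by Lemma~\ref{lem-chart}(2), and get $r_\tau\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Let $r$ be the global mild solution from (F2), and let $T$ be its exit time from $\M$. On $\{T<\infty\}$ we have $r_T\in\M$, by closedness and Lemma~\ref{lem-jumps}(2). Countably many of the sets $O'$ from Proposition~\ref{prop-suff} cover $\M$. So if $T<\infty$ with positive probability, then some event $\Gamma=\{T\le k,\ r_T\in O'\}$ has positive probability.

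Shift the filtration and the driving noise by $T\wedge k$. By the strong Markov property, the shifted noise again consists of independent Wiener processes and a Poisson random measure with compensator $dt\otimes F$. Apply Proposition~\ref{prop-suff} with the initial value $r_T$ on $\Gamma$ and a fixed point of $O'$ off $\Gamma$. By uniqueness, on $\Gamma$ the process $r$ stays in $\M$ on some interval $[T,T+\tau)$ with $\tau>0$. This contradicts the definition of $T$.

Thus $r$ never leaves $\M$. Since $A$ is continuous on the closed set $\M$, the process $Ar$ is c\`adl\`ag. The weak equation and the density of $\D(A^*)$ now give the strong equation. Uniqueness follows from (F1) and (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Condition (\ref{int}) is automatic. The vector (\ref{fv}) differs from the one in (\ref{tan}) by an element of $T_h\M$, and its inner product with $\eta_h$ is the left-hand side of (\ref{inw}). This proves the first statement. The second follows from the continuity of $b$ on $\M$, shown in the proof of Proposition~\ref{prop-cond}, and dominated convergence.
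\end{proof}

\end{document}
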